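\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\es}{\varepsilon}
\newcommand{\lm}{\lambda}
\newcommand{\ph}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\aaa}{\mathcal{A}}
\newcommand{\hhh}{\mathcal{H}}
\newcommand{\mmm}{\mathcal{M}}
\newcommand{\ooo}{\mathcal{O}}
\newcommand{\rrr}{\mathcal{R}}
\newcommand{\vvv}{\mathcal{V}}
\newcommand{\II}{\mathfrak{I}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\step}[1]{\par\medskip\noindent{\it Step~#1:} }

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
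\numberwithin{equation}{section}

\begin{document}
\title{Large deviations for stationary measures of the 2D Navier--Stokes equation with non-trivial limiting dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the stationary measures $\mu^\es$ of the 2D Navier--Stokes equation in a bounded domain, driven by a force $h\in L^2$ and by a white noise of amplitude $\sqrt\es$ acting at least on the determining modes. For every $h$, we prove that $(\mu^\es)$ is exponentially tight in $H^2$, which is optimal, and that it decays exponentially away from the chain recurrent set. The large deviations principle was previously known when the deterministic attractor is a single point. We establish it in $H^2$, with an explicit rate function, for dynamics that may have arbitrarily many equilibria, periodic orbits and hyperbolic ergodic measures. It can fail only if there are uncountably many aperiodic minimal sets that carry no hyperbolic measure and whose union has non-$\sigma$-finite three-dimensional Hausdorff measure. Whether this can happen is left open.

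\smallskip\noindent
{\bf AMS subject classifications:} 35Q30, 37L55, 60F10, 60H15

\smallskip\noindent
{\bf Keywords:} large deviations principle, Navier--Stokes equation, stationary measures, quasipotential, Sard property
\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}
Let $D\subset\rr^2$ be a bounded domain with smooth boundary, and let $H$ be the space of square integrable solenoidal vector fields on $D$ that are tangent to $\partial D$. After the Leray projection $\Pi$, the randomly forced Navier--Stokes system with the no-slip condition becomes
\begin{equation}\label{NS}
\dot u+Lu+B(u,u)=h+\sqrt\es\,\vartheta,\qquad \vartheta=\sum_{m\ge1}b_m\dot\beta_m(t)e_m .
\end{equation}
Here $B(u,v)=\Pi(u,\nabla)v$, the Stokes operator $L$ has orthonormal eigenbasis $\{e_m\}$ and eigenvalues $\lm_1\le\lm_2\le\dots$, and the $\beta_m$ are independent standard Brownian motions. Our standing hypotheses are
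\begin{equation}\label{hyp}
h\in H,\qquad \sum_{m\ge1}\lm_mb_m^2<\infty,\qquad b_m\ne0\ \text{ for }m\le N,
\end{equation}
where $N=N(D,\|h\|)$ is the integer defined in \eqref{N}. For each $\es\in(0,1]$ we fix a stationary measure $\mu^\es$ of \eqref{NS}. Such a measure exists, and it is unique if no $b_m$ vanishes \cite{KS}. Uniqueness will not be needed.

\medskip
Let $S(t)$ be the semigroup of \eqref{NS} with $\es=0$, and let $\aaa$ be its global attractor. We write $\om(v)$ for the $\om$-limit set of $v$ and $\ooo$ for the union of these sets. A \emph{minimal set} is a non-empty compact invariant set with no proper subset of the same kind. Every $\om(v)$ contains one. The closure of the union of all minimal sets is denoted by $\mmm$. The \emph{chain recurrent set} $\rrr\subset\aaa$ consists of the points $v$ such that, for every $\delta>0$, there is a closed chain $v=v_0,v_1,\dots,v_n=v$ with $n\ge1$ and $\|S(1)v_j-v_{j+1}\|<\delta$. An ergodic invariant measure of $S(t)$, other than a Dirac mass, is \emph{hyperbolic} if zero is a Lyapunov exponent of multiplicity one.

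With $I_T$ the usual energy of a path (see \eqref{energy}), the \emph{quasipotential} is
\begin{equation}\label{qp}
\vvv(x,y)=\lim_{\eta\to0}\inf\big\{I_T(u_\cdot):\ T\ge0,\ \|u_0-x\|<\eta,\ \|u_T-y\|<\eta\big\}.
\end{equation}
The relation $\vvv(x,y)=\vvv(y,x)=0$ splits $H$ into equivalence \emph{classes}, and each $\om$-limit set lies in a single class (Lemma \ref{Lqp}). A class is \emph{stable} if $\vvv(x,y)>0$ whenever $x$ belongs to it and $y$ does not. For a finite set $F\subset\mmm$, give the edge $y\to y'$ the weight $\vvv(y,y')$. Let $W_F(x)$ be the least weight of a spanning tree of $F$ directed towards the root $x$, and put $w_F=W_F-\min_FW_F$.

\begin{definition}[\cite{Mar}]
A set $E\subset H$ is \emph{stochastically attracting} if, for each $\eta>0$, its open $\eta$-neighborhood $E_\eta$ satisfies $\limsup_{\es\to0}\es\ln\mu^\es(H\setminus E_\eta)<0$.
\end{definition}

\begin{definition}
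A class is \emph{exceptional} if it contains a minimal set, but contains no equilibrium, no periodic orbit and no support of a hyperbolic measure. A family of minimal sets is \emph{thin} if, for some $s\ge1$, the Hausdorff measure $\hhh^{s+2}$ is $\sigma$-finite on its union, while $\hhh^s$ is $\sigma$-finite on none of its members. \emph{Condition} ({\bf S}) holds if there are countably many thin families such that all but countably many exceptional classes contain a member of one of them.
\end{definition}

For example, a smooth one-parameter family of minimal tori of dimension $k\ge2$ is thin, with $s=k-\frac12$. Our results are collected in the next theorem.

\begin{theorem}\label{main}
Assume \eqref{hyp}.
\begin{enumerate}
\item[\rm(i)] The family $(\mu^\es)$ is exponentially tight in $H^2(D)$. This is optimal: if $\sum\lm_m^{1+\gamma}b_m^2=\infty$ for all $\gamma>0$, then $\mu^\es(H^{2+\gamma}(D))=0$ for all $\gamma>0$ and $\es\in(0,1]$.
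\item[\rm(ii)] The set $\rrr$ is stochastically attracting, even if neighborhoods are taken in $H^2(D)$. Every weak limit of $(\mu^\es)$ is concentrated on $\{v:v\in\om(v)\}\subset\ooo$.
\item[\rm(iii)] Under condition {\rm({\bf S})}, the family $(\mu^\es)$ obeys the large deviations principle (LDP) in $H^2(D)\cap H$ with the good rate function
\begin{equation}\label{rate}
\II(v)=\lim_{F\to\mmm}\ \min_{x\in F}\big(w_F(x)+\vvv(x,v)\big),
\end{equation}
where the finite sets $F\subset\mmm$ tend to $\mmm$ in the Hausdorff metric. The set $\{\II=0\}$ is a union of stable classes and is the smallest closed stochastically attracting set.
\end{enumerate}
\end{theorem}

The following sufficient conditions involve only the deterministic equation.

\begin{corollary}\label{cor}
The conclusions of {\rm(iii)} hold in each of these cases:
\begin{enumerate}
\item[\rm(a)] every ergodic measure of $S(t)$ is hyperbolic or is carried by an equilibrium or a periodic orbit;
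\item[\rm(b)] the minimal sets can be covered by countably many $\om$-limit sets;
\item[\rm(c)] $\hhh^3$ is $\sigma$-finite on $\aaa$, or merely on the union of the aperiodic minimal sets that carry no hyperbolic measure.
\end{enumerate}
\end{corollary}

In (a), the equilibria and periodic orbits may be degenerate and may form continua. Horseshoes and non-uniformly hyperbolic attractors are also allowed.

\medskip
We now compare with earlier work. The LDP for stationary measures of a stochastic PDE goes back to Sowers \cite{Sow} and to Cerrai and R\"ockner \cite{CR}. Brze\'zniak and Cerrai \cite{BC} treated the Navier--Stokes equation on the torus with $h=0$. The closest work is that of Martirosyan \cite{Mar}. For $h\in H^1_0(D)\cap H$ and all $b_m>0$, he proved a large deviations upper bound, exponential tightness in $H^{1-\gamma}(D)$, and the LDP when $\aaa$ is a point. Later papers allow vanishing noise correlation \cite{CP}, multiplicative noise \cite{LTZ,BFZ}, and degenerate noise in a random environment \cite{LLSW}. To our knowledge, every matching lower bound obtained so far for this equation requires trivial limiting dynamics. For other systems, the LDP is known for diffusions with finitely many classes \cite[Chapter 6]{FW}, for a wave equation with finitely many equilibria \cite{Mar17}, and for processes with a locally finite set of equilibria \cite{Puh}. See \cite{GL,GH} for the link with weak KAM theory. The part of (ii) about weak limits is standard (cf.\ \cite{CDJZ}), and the role of chain recurrence for small noise goes back to Ruelle \cite{Ru81}.

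Two limitations should be stated. First, one would like to have (iii) for every $h$. We do not prove this, although we know of no $h$ for which ({\bf S}) fails. What is missing is a Sard property (Proposition \ref{Psard}) closely related to Mather's question on the total disconnectedness of the quotient Aubry set \cite{Mat,FFR}. Second, it is also asserted in \cite{Mar} that $\ooo$ is stochastically attracting. We neither use nor recover that assertion in full generality. Its proof relies on a formula that does not hold as stated, and its analogue fails for a diffusion on the circle; see Section \ref{SO}. Parts (ii) and (iii) take its place.

\medskip
The proof runs as follows. By exponential tightness, the LDP holds along subsequences, so it suffices to show that all the resulting rate functions coincide. Each of them is determined by its values on $\mmm$, and it balances the probability fluxes across every splitting of $\mmm$ into two compact sets. The idea of passing to the limit in the flux balance is due to Puhalskii \cite{Puh}. Balance forces the difference of two rate functions to map $\mmm$ onto an interval. We then show that this image has measure zero. The starting point is the bound $\vvv(x,y)\le C\|x-y\|^2$ on $\mmm$, which comes from the Foia\c s--Prodi feedback used in \cite{Mar}. Fathi, Figalli and Rifford \cite{FFR} used such a quadratic bound on compact manifolds to treat stationary points, periodic points, and dimension at most three. Here it is combined with analyticity, Pesin theory and a slicing argument.

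\subsection*{Notation}
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $H$. Distances, neighborhoods and Hausdorff measures refer to this norm unless stated otherwise. Let $V^s=D(L^{s/2})$, with norm $\|v\|_s=\|L^{s/2}v\|$. Thus $V^2=H^2(D)\cap H^1_0(D)\cap H$. Let $H_\vartheta=\{\sum b_mc_me_m:(c_m)\in\ell^2\}\subset V^1$, with $|v|^2_{H_\vartheta}=\sum_{b_m\ne0}b_m^{-2}(v,e_m)^2$. We denote by $S^\ph(t)v$ the solution of $\dot u+Lu+B(u,u)=h+\ph$ with $u_0=v$, and set
\begin{equation}\label{energy}
I_T(u_\cdot)=J_T(\ph)=\frac12\int_0^T|\ph(t)|_{H_\vartheta}^2\dd t\quad\text{if }u_t=S^\ph(t)u_0\text{ on }[0,T].
\end{equation}
If there is no such $\ph\in L^2(0,T;H_\vartheta)$, then $I_T(u_\cdot)=\infty$.

\section{Large deviations along subsequences}\label{Sgen}
We use the terminology of \cite{DZ}. All LDPs have speed $1/\es$ and rate functions with compact level sets. Three standard facts will be needed.
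\begin{itemize}
\item If a family of measures on a Polish space is exponentially tight, then every sequence $\es_j\to0$ has a subsequence along which the LDP holds. If all the rate functions so obtained coincide, then the whole family obeys the LDP \cite[Section 4.1]{DZ}.
\item The LDP is preserved by continuous maps. For independent exponentially tight families, the pair obeys the LDP with the sum of the rate functions \cite[Section 4.2]{DZ}.
\item If $\xi$ is a centered Gaussian variable in a separable Banach space, then the laws of $\sqrt\es\,\xi$ are exponentially tight and obey the LDP. The rate function is half the squared Cameron--Martin norm \cite[Chapter 12]{DPZ}.
\end{itemize}

Let $Z_T=\{\zeta\in C([0,T];V^{3/2}):\zeta_0=0\}$ and
$$
z_t=\sum_m b_m\int_0^te^{-\lm_m(t-s)}\dd\beta_m(s)\,e_m .
$$
By \eqref{hyp} and \cite[Chapter 5]{DPZ}, $z$ is a Gaussian variable in $Z_T$, and $z_1$ is a Gaussian variable in $V^2$. The Cameron--Martin space of $z$ consists of the functions $\zeta^\ph_t=\int_0^te^{-(t-s)L}\ph(s)\dd s$, and the rate at $\zeta^\ph$ is $J_T(\ph)$. For $v\in H$ and $\zeta\in Z_T$, put $\Psi(v,\zeta)=w+\zeta$, where
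\begin{equation}\label{Psi}
\dot w+Lw+B(w+\zeta,w+\zeta)=h,\qquad w_0=v .
\end{equation}
Then $\Psi(v,\zeta^\ph)=S^\ph(\cdot)v$. If $u^\es_0$ has law $\mu^\es$ and is independent of $z$, then
$$
u^\es=\Psi(u_0^\es,\sqrt\es\,z)
$$
is a stationary solution of \eqref{NS}.

\section{Proof of exponential tightness}
Here we prove part (i) of Theorem \ref{main}, using Lemmas \ref{Lmom} and \ref{Lreg} of the appendix.

\step1 By stationarity and Lemma \ref{Lreg}, $\mu^\es$ is the law of
\begin{equation}\label{dec}
u_1^\es=L^{-1}h+\sqrt\es\,z_1+Y(u_0^\es,\sqrt\es\,z),
\end{equation}
where $Y$ maps bounded subsets of $H\times Z_1$ to bounded subsets of $V^{17/8}$. Fix $a>0$. By Lemma \ref{Lmom} and the Gaussian facts above, there are $R>0$ and a compact set $K\subset V^2$ such that each of the events
$$
\|u_0^\es\|>R,\qquad\|\sqrt\es\,z\|_{Z_1}>R,\qquad\sqrt\es\,z_1\notin K
$$
has probability at most $e^{-a/\es}$ for small $\es$. Since $V^{17/8}$ is compactly embedded in $V^2$, outside these events $u_1^\es$ lies in a fixed compact subset of $V^2$. This proves exponential tightness in $V^2$.

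\step2 To prove optimality, we may assume $\gamma\le1/8$. The coordinates of $\xi=L^{-1}h+\sqrt\es\,z_1$ are independent and Gaussian, so
$$
\e\exp\big(-\|\xi\|_{2+\gamma}^2\big)\le\prod_m\big(1+\es\lm_m^{1+\gamma}b_m^2(1-e^{-2\lm_m})\big)^{-1/2}=0 .
$$
By \eqref{dec}, $\mu^\es(V^{2+\gamma})=0$. Finally, $H^{2+\gamma}(D)\cap V^2\subset V^{2+\gamma}$ by \eqref{FM}. The assumption on $(b_m)$ is compatible with \eqref{hyp}: take $b_m^{-2}=\lm_mm\ln^2(m+1)$. \qed

\medskip
From now on, a \emph{limit rate function} is the rate function of an LDP in $V^2$ for $(\mu^{\es_j})$, for some sequence $\es_j\to0$. Extended by $+\infty$ outside $V^2$, it also governs the LDP in $H$ along that sequence.

\section{Structure of limit rate functions}
Condition ({\bf S}) is not assumed in this section.

\subsection{The quasipotential}
\begin{lemma}\label{Lqp}
{\rm(a)} The function $\vvv$ is lower semicontinuous on $H\times H$ and satisfies the triangle inequality. It does not change if one requires $u_0=x$ in \eqref{qp}.

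{\rm(b)} We have $\vvv(x,y)=0$ if $y$ is in the closure of the forward orbit of $x$, or if $x$ and $y$ lie in the same $\om$-limit set.

{\rm(c)} There is $C>0$ such that
\begin{equation}\label{quad}
\vvv(x,y)\le C\|x-y\|^2\qquad\text{for }x\in H,\ y\in\mmm .
\end{equation}
\end{lemma}
\begin{proof}
Lower semicontinuity and (b) are immediate from \eqref{qp}. Consider a path of bounded energy that starts within distance $\eta$ of a given point. By Lemma \ref{Lfp}, it can be replaced by a path starting exactly at that point. Its endpoint and the square root of its energy change by $O(\eta)$, uniformly in the duration. This gives the last claim in (a). It also allows us to concatenate almost optimal paths, which gives the triangle inequality.

If $y$ belongs to a minimal set, then $S(t_k)y\to y$ for some $t_k\to\infty$. Lemma \ref{Lfp} with $\ph=0$, $v=x$, $v'=y$ and $T=t_k$ gives \eqref{quad}. The bound extends to $y\in\mmm$ by lower semicontinuity.
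\end{proof}

By \eqref{quad} and the triangle inequality, $\vvv$ is finite and continuous on $\mmm\times\mmm$. We call $g:\mmm\to\rr$ \emph{dominated} if $g(y)\le g(x)+\vvv(x,y)$ for all $x,y\in\mmm$. Such a function is constant on the intersection of $\mmm$ with each class, and
\begin{equation}\label{hold}
|g(x)-g(y)|\le C\|x-y\|^2\qquad\text{for }x,y\in\mmm .
\end{equation}
A \emph{cut} is a partition of $\mmm$ into two non-empty compact sets $K_1,K_2$. Since orbits are connected, both sets are invariant. We call a dominated function $g$ \emph{balanced} if $\Phi_g(K_1,K_2)=\Phi_g(K_2,K_1)$ for every cut, where
$$
\Phi_g(K_1,K_2)=\min_{x\in K_1,\,y\in K_2}\big(g(x)+\vvv(x,y)\big).
$$

\subsection{Flux balance}
\begin{proposition}\label{Pbal}
Let $\II$ be a limit rate function. Its restriction to $\mmm$ is dominated and balanced, and has minimum zero. Moreover,
\begin{equation}\label{rep}
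\II(v)=\min_{x\in\mmm}\big(\II(x)+\vvv(x,v)\big)\qquad\text{for }v\in H .
\end{equation}
\end{proposition}
\begin{proof}
All limits in $\es$ are taken along the sequence that defines $\II$.

\step1 The map $\Psi$ is continuous (Lemma \ref{Lreg}). By Section \ref{Sgen}, the process $u^\es$ therefore obeys the LDP in $C([0,T];H)$ with rate function
\begin{equation}\label{path}
\II(u_0)+I_T(u_\cdot).
\end{equation}
Since $u_T^\es$ has law $\mu^\es$, it follows that
\begin{equation}\label{inv}
\II(v)=\min\big\{\II(u_0)+I_T(u_\cdot):u_T=v\big\}\qquad\text{for every }T>0 .
\end{equation}
Lemma \ref{Lqp}(a) and the lower semicontinuity of $\II$ now give
\begin{equation}\label{dom}
\II(y)\le\II(x)+\vvv(x,y)\qquad\text{for }x,y\in H .
\end{equation}
As $\II$ vanishes somewhere, \eqref{quad} shows that it is finite on $\mmm$. Hence it is dominated.

\step2 We claim that, for each $\eta>0$, the quantity
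$$
a_n(\eta)=\inf\big\{\II(u_0)+I_n(u_\cdot):\ u_j\notin\mmm_\eta\text{ for }j=0,1,\dots,n\big\}
$$
tends to infinity with $n$. Otherwise there are $a<\infty$ and such paths, with $n$ arbitrarily large, on which \eqref{path} is at most $a$. By \eqref{inv}, they stay in the compact set $\{\II\le a\}$. Each of them has a segment of length $\lfloor\sqrt n\rfloor$, with integer endpoints, whose energy is at most $a/\lfloor\sqrt n\rfloor$. Shift these segments to start at time zero and pass to the limit along a subsequence. We obtain a point $v$ with $S(j)v\notin\mmm_\eta$ for all integers $j\ge0$.

However, $S(t_k)v$ converges to a point of a minimal set for some $t_k\to\infty$. That set is invariant, so $S(\lceil t_k\rceil)v$ approaches it as well. This is a contradiction.

\step3 In view of \eqref{dom}, it suffices to prove the inequality $\ge$ in \eqref{rep} when $\II(v)<\infty$. Given $\eta>0$, choose $n$ with $a_n(\eta)>\II(v)$. A minimizer in \eqref{inv} with $T=n$ must pass through some point $x_\eta\in\mmm_\eta$. Applying \eqref{inv} to its initial part, we get
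$$
\II(x_\eta)+\vvv(x_\eta,v)\le\II(v).
$$
Let $\eta\to0$. Compactness of $\mmm$ and lower semicontinuity yield \eqref{rep}. In particular, $\min_\mmm\II=0$.

\step4 Fix a cut $K_1,K_2$. Let $U_1,U_2$ be the open $\eta$-neighborhoods of these sets, with $\eta$ so small that they are disjoint. Fix integers $k,n\ge1$. Let $G_l$ be the event that at least one of $u^\es_l,u^\es_{l+1},\dots,u^\es_{l+n}$ lies in $U_1\cup U_2=\mmm_\eta$, and that the first such point lies in $U_1$. By stationarity,
$$
\pp(G_0\setminus G_k)=\pp(G_k\setminus G_0).
$$
The event on the left contains $\{u_0^\es\in U_1,\ u_k^\es\in U_2\}$. On the event on the right, either none of $u^\es_0,\dots,u^\es_n$ lies in $\mmm_\eta$, or the first visit is to $U_2$ and is followed by a visit to $U_1$. Hence
\begin{align}
\pp\{u_0^\es\in U_1,\ u_k^\es\in U_2\}&\le\pp\{u_j^\es\notin\mmm_\eta\text{ for }j=0,\dots,n\}\notag\\
&\quad+\sum_{0\le i<j\le n+k}\pp\{u_0^\es\in\bar U_2,\ u_{j-i}^\es\in\bar U_1\}.\label{flux}
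\end{align}

Let $x\in K_1$, $y\in K_2$ and $\delta>0$. There is a path from $x$ to a point arbitrarily close to $y$ with energy at most $\vvv(x,y)+\delta$. Since $K_2$ is invariant, we can prolong it without control up to an integer time $k$ so that it ends in $U_2$. With this $k$, apply the lower bound of the LDP \eqref{path} to the left side of \eqref{flux}, and the upper bound to the right side. This gives
$$
\II(x)+\vvv(x,y)+\delta\ge\min\Big\{a_n(\eta),\ \inf_{x'\in\bar U_2,\,y'\in\bar U_1}\big(\II(x')+\vvv(x',y')\big)\Big\}.
$$
Let $n\to\infty$, then $\delta\to0$ and $\eta\to0$. By Step 2, compactness and lower semicontinuity, we obtain $\Phi_\II(K_1,K_2)\ge\Phi_\II(K_2,K_1)$. The opposite inequality follows by symmetry.
\end{proof}

The next lemma extends the uniqueness of max-balanced potentials on a finite graph (cf.\ \cite{SS,Puh}).

\begin{lemma}\label{Lint}
Let $g_1,g_2$ be dominated and balanced, with minimum zero. Then $(g_1-g_2)(\mmm)$ is a compact interval containing $0$.
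\end{lemma}
\begin{proof}
The continuous function $f=g_1-g_2$ is non-positive where $g_1=0$ and non-negative where $g_2=0$. So it suffices to show that its range has no gap. Suppose that $c\notin f(\mmm)$ and $\min f<c<\max f$. Then $K_1=\{f<c\}$ and $K_2=\{f>c\}$ form a cut, and
$$
\Phi_{g_1}(K_1,K_2)<\Phi_{g_2}(K_1,K_2)+c=\Phi_{g_2}(K_2,K_1)+c<\Phi_{g_1}(K_2,K_1).
$$
This contradicts the balance of $g_1$.
\end{proof}

\section{A Sard property}
\begin{proposition}\label{Psard}
Assume {\rm({\bf S})}. If $g_1$ and $g_2$ are dominated, then $(g_1-g_2)(\mmm)$ has Lebesgue measure zero.
\end{proposition}

We first show that only countably many of the classes containing a minimal set are not exceptional. In the next two lemmas we work in the space $X=V^{3/2}$ and use facts (D1) and (D2) of Section \ref{Sdyn}.

\begin{lemma}\label{Lper}
Only countably many classes contain an equilibrium or a periodic orbit.
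\end{lemma}
\begin{proof}
The equilibria and periodic points form the projection to $X$ of the set
$$
\Sigma=\{(t,x)\in(0,\infty)\times X:\ S(t)x-x=0\}.
$$
By (D1), the map defining $\Sigma$ is real-analytic and has Fredholm derivative. By the Lyapunov--Schmidt reduction, near each of its points $\Sigma$ is the image, under an analytic map, of a real-analytic subset of an open set in some $\rr^k$. Such a subset is a countable union of connected analytic submanifolds \cite{BM}.

Since $X$ is separable, the set of equilibria and periodic points is thus a countable union of pieces with the following property. Any two points of a piece are joined by a Lipschitz curve $\gamma:[0,1]\to H$ consisting of equilibria and periodic points. This curve lies in $\mmm$, so \eqref{quad} gives
$$
\vvv(\gamma_0,\gamma_1)\le C\sum_{j=1}^n\|\gamma_{j/n}-\gamma_{(j-1)/n}\|^2=O(1/n).
$$
Hence each piece lies in one class.
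\end{proof}

The next proof is modeled on the homoclinic intersection arguments of Pesin theory (cf.\ \cite{Kat}).

\begin{lemma}\label{Lhyp}
Only countably many classes contain the support of a hyperbolic measure.
\end{lemma}
\begin{proof}
\step1 Let $\nu$ be hyperbolic, with support $\Lambda$. By ergodicity, $\Lambda=\om(x)$ for $\nu$-almost every $x$, so $\Lambda$ lies in one class. Choose $x'\in\Lambda$ such that (D2) holds at $x'$ and at $x=S(1)x'$.

The map $(t,y)\mapsto S(t)y$ is $C^1$ for $t$ near $1$ and $y\in W^u(x')$. Its derivative at $(1,x')$ is an isomorphism onto $E^c(x)\oplus E^u(x)$. So the image of a small neighborhood of $(1,x')$ is a finite-dimensional $C^1$ submanifold $W^+_\nu$ through $x$. Put $W_\nu^-=W^s(x)$. The tangent spaces of $W_\nu^+$ and $W_\nu^-$ at $x$ are complementary.

Every point of $W^+_\nu$ has a backward orbit accumulating on $\Lambda$. Every point of $W^-_\nu$ has a forward orbit accumulating on $\Lambda$. By \eqref{qp} and the triangle inequality,
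\begin{equation}\label{pm}
\vvv(q,y)=0\ \text{ for }y\in W_\nu^+,\qquad\vvv(y,q)=0\ \text{ for }y\in W^-_\nu
\end{equation}
for all $q\in\Lambda$.

\step2 Fix a countable dense subset of $X$. Fix also a countable family of bounded finite-rank projections that is norm dense among all such projections. Choose $P$ in this family close to the projection onto $T_xW^+_\nu$ along $T_xW_\nu^-$. Then these tangent spaces are graphs of linear maps of norm less than $1/4$ over $\operatorname{Ran}P$ and $\operatorname{Ker}P$, respectively.

Next choose a small rational $r>0$, and then a point $p$ of the dense set very close to $x$. Let $B^+$ and $B^-$ be the closed balls of radius $r$ about $0$ in $\operatorname{Ran}P$ and $\operatorname{Ker}P$. With these choices, $W^\pm_\nu-p$ contains the graph of a $\frac12$-Lipschitz map $B^\pm\to B^\mp$. We give $\nu$ the label $(P,r,p)$. There are only countably many labels.

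If $\nu$ and $\nu'$ have the same label, the contraction principle shows that $W_\nu^+$ meets $W_{\nu'}^-$ and that $W^+_{\nu'}$ meets $W^-_\nu$. By \eqref{pm}, the two supports lie in the same class.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Psard}]
Put $f=g_1-g_2$.

\step1 The function $f$ is constant on each minimal set. By continuity, $f(S(t)x)=f(x)$ for all $x\in\mmm$ and $t\ge0$. So $f$ takes the value $f(x)$ on $\om(x)$, which contains a minimal set. Thus every value of $f$ is taken on a minimal set.

Since $f$ is constant on classes, Lemmas \ref{Lper} and \ref{Lhyp} show that the classes that are not exceptional contribute countably many values. By ({\bf S}), it remains to prove that $f(E)$ is a null set when $E$ is the union of a thin family.

\step2 We repeat the proof of Eilenberg's inequality, with \eqref{hold} in place of a Lipschitz bound. Write $E=\bigcup_jE_j$ with $\hhh^{s+2}(E_j)<\infty$, and fix $j$. For each $n$, cover $E_j$ by sets $A_{n,i}\subset\mmm$ of diameter at most $1/n$, in such a way that $\sum_i(\diam A_{n,i})^{s+2}$ is bounded in $n$. Put
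$$
\rho_n(c)=\sum_i(\diam A_{n,i})^s\,\mathbf 1_{\overline{f(A_{n,i})}}(c).
$$
By \eqref{hold}, $\diam f(A_{n,i})\le2C(\diam A_{n,i})^2$. So the integrals $\int_\rr\rho_n$ are bounded, and Fatou's lemma gives $\liminf_n\rho_n(c)<\infty$ for almost every $c$. For such $c$, we have $\hhh^s(E_j\cap f^{-1}(c))<\infty$.

It follows that $\hhh^s$ is $\sigma$-finite on $E\cap f^{-1}(c)$ for almost every $c$. But if $c\in f(E)$, this set contains a whole member of the family, on which $\hhh^s$ is not $\sigma$-finite. Hence $f(E)$ is a null set.
\end{proof}

\section{Proof of the LDP}
We prove the LDP and formula \eqref{rate}, assuming ({\bf S}).

\step1 By Lemma \ref{Lint} and Proposition \ref{Psard}, there is at most one dominated balanced function with minimum zero, since an interval of measure zero is a point. By Proposition \ref{Pbal}, all limit rate functions therefore agree on $\mmm$, and by \eqref{rep} they agree everywhere. Hence $(\mu^\es)$ obeys the LDP in $V^2$. Denote its rate function by $\II$.

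\step2 Let $F\subset\mmm$ be finite. Consider the Markov chain on $F$ with jump rates $q(x,y)=e^{-\vvv(x,y)/\es}$ and stationary law $\pi^\es$. By the Markov chain tree theorem \cite[Chapter 6, Lemma 3.1]{FW}, $\pi^\es(x)$ is proportional to the sum, over the trees directed towards $x$, of the products of the rates. Hence $\es\ln\pi^\es(x)\to-w_F(x)$.

Stationarity gives $\pi^\es(x)q(x,y)\le|F|\,\pi^\es(y)$. It also gives equality of the two fluxes across any partition $F=F_1\cup F_2$. In the limit $\es\to0$, we obtain
\begin{equation}\label{wF}
w_F(y)\le w_F(x)+\vvv(x,y),\qquad\Phi_{w_F}(F_1,F_2)=\Phi_{w_F}(F_2,F_1).
\end{equation}

\step3 The function $g_F=\min_{x\in F}(w_F(x)+\vvv(x,\cdot))$ on $\mmm$ is dominated and has minimum zero. By \eqref{wF}, it equals $w_F$ on $F$. By \eqref{hold}, the functions $g_F$ are bounded and equicontinuous. Let $g$ be a uniform limit of them along a sequence $F\to\mmm$. It is dominated and has minimum zero.

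For any cut, the sets $F\cap K_i$ converge to $K_i$. So \eqref{wF} and the continuity of $\vvv$ on $\mmm\times\mmm$ show that $g$ is balanced. By Step 1, $g=\II$ on $\mmm$. Thus $g_F\to\II$ uniformly on $\mmm$ as $F\to\mmm$.

Finally, for $v\in H$, the function $\vvv(\cdot,v)$ is either continuous on $\mmm$ or identically infinite there, by \eqref{quad} and the triangle inequality. So \eqref{rate} follows from \eqref{rep}. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
We check ({\bf S}). In case (a) there are no exceptional classes, because every minimal set is the support of an ergodic measure. In case (b) there are only countably many, by Lemma \ref{Lqp}(b).

For (c), we take $s=1$ in the definition of a thin family. We must show that $\hhh^1$ is not $\sigma$-finite on a minimal set $M$ that is neither an equilibrium nor a periodic orbit. By (D1), $S(t)$ is a flow on $M$. Each of its orbits is a Borel set of positive $\hhh^1$-measure, so it is enough to show that there are uncountably many orbits.

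If not, $M$ is a countable union of compact arcs $\{S(t)x:0\le t\le1\}$. By Baire's theorem, one of them has an interior point relative to $M$. The orbit of that point returns to the arc at arbitrarily large times, and so it is periodic. This is a contradiction.
\end{proof}

\section{Stochastically attracting sets}
\subsection{Proof of part (ii)}
\step1 Let $\II$ be a limit rate function and let $\II(v)=0$. We claim that $v\in\rrr$. Fix $\delta>0$. Let $U$ be the set of endpoints of chains $v=v_0,\dots,v_n$ with $n\ge1$ and $\|S(1)v_j-v_{j+1}\|<\delta$. This set is open and contains $S(1)v$ and $S(1)\bar U$.

The rate function \eqref{path} has no zero on the closed set $\{u_0\in\bar U,\ u_1\notin U\}$, so its infimum there is positive. By stationarity,
$$
\pp\{u^\es_0\notin U,\ u^\es_1\in U\}=\pp\{u^\es_0\in U,\ u^\es_1\notin U\},
$$
and so the left side decays exponentially along the sequence defining $\II$. If $v\notin\bar U$, the open set $\{u_0\notin\bar U,\ u_1\in U\}$ contains the path $S(\cdot)v$, whose rate is zero. This contradicts the lower bound. Hence $v\in\bar U$, and there is a closed $2\delta$-chain through $v$. The claim follows.

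\step2 Let $F\subset V^2$ be closed and disjoint from $\rrr$. Suppose that $\es_j\ln\mu^{\es_j}(F)\to0$ for some $\es_j\to0$. After passing to a subsequence, we obtain a limit rate function that vanishes at a point of $F$. This contradicts Step 1.

Finally, if $\mu^{\es_j}\rightharpoonup\mu$ with $\es_j\to0$, then the continuity of $\Psi$ shows that $\mu$ is invariant under $S(t)$. By Poincar\'e's recurrence theorem, $v\in\om(v)$ for $\mu$-almost every $v$. \qed

\subsection{End of the proof of part (iii)}
Assume ({\bf S}). By the upper bound, the compact set $\{\II=0\}$ is stochastically attracting. By the lower bound, every closed stochastically attracting set contains it.

Let $\II(v)=0$ and $\vvv(v,v')=0$. By \eqref{dom}, $\II(v')=0$. To see that $\{\II=0\}$ is a union of stable classes, it remains to prove that $\vvv(v',v)=0$.

By \eqref{rep}, there is $x\in\mmm$ with $\II(x)=\vvv(x,v)=0$. Take $y\in\mmm\cap\om(v')$, so that $\vvv(v',y)=0$ and $\vvv(x,y)=0$. It suffices to show that $\vvv(y,x)=0$.

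Suppose that $\vvv(y,x)>0$. Both $g=\vvv(y,\cdot)$ and the zero function are dominated. By Proposition \ref{Psard}, there is $c\in(0,g(x))$ outside $g(\mmm)$. For the cut $K_1=\{g>c\}\ni x$, $K_2=\{g<c\}\ni y$, we have $\Phi_\II(K_1,K_2)=0$. By balance, $\vvv(p,q)=0$ for some $p\in K_2$ and $q\in K_1$. Then $g(q)\le g(p)$, which is impossible. The proof of Theorem \ref{main} is complete. \qed

\subsection{On the set of $\om$-limit points}\label{SO}
The stochastic attractiveness of $\ooo$ is deduced in \cite{Mar} from Proposition 3.1 of that paper (we refer to the arXiv version). That proposition states that, for a mixing Markov process with stationary measure $\mu$ and a suitable family of stopping times $\tau(v)$, the measure
$$
\Gamma\mapsto\frac1\delta\int\e_v\int_{\tau(v)}^{\tau(v)+\delta}\mathbf 1_\Gamma(u_t)\dd t\ \mu(\mathrm dv)
$$
agrees with $\mu$ on sets that are both open and closed. Take the chain on $\{0,1\}$ with unit jump rates, and let $\tau(0)=0$ and $\tau(1)=1$. The hypotheses of the proposition hold. Yet, as $\delta\to0$, the above measure of $\{0\}$ tends to $\frac12+\frac14(1-e^{-2})$, whereas $\mu(\{0\})=\frac12$.

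The analogue of the conclusion also fails for general systems. For $\dot\theta=1-\cos\theta+\sqrt\es\,\dot\beta$ on the circle, the only $\om$-limit point is $0$. The stationary density is proportional to
$$
\int_\theta^{\theta+2\pi}\exp\Big(-\frac2\es\int_\theta^s(1-\cos r)\dd r\Big)\dd s,
$$
which lies between $c\es$ and $2\pi$ for some $c>0$. So there is no exponential decay anywhere. In this example the whole circle is chain recurrent and forms one stable class.

We do not claim a counterexample for \eqref{NS} itself. Under ({\bf S}), Theorem \ref{main} shows that $\ooo$ is stochastically attracting exactly when $\{\II=0\}\subset\bar\ooo$.

\section{Appendix}
\subsection{A priori bounds}
We use the following facts from \cite{FM}:
\begin{equation}\label{FM}
V^s\subset H^s(D)\ \ (0\le s\le2),\qquad V^s=H^s(D)\cap H\ \ (0\le s<\tfrac12).
\end{equation}
The projection $\Pi$ is bounded in $H^s(D)$, and $V^{3/2}\subset L^\infty\cap W^{1,4}$. We fix a constant $c_0$ in Ladyzhenskaya's inequality $|(B(v,u),v)|\le c_0\|u\|_1\|v\|\|v\|_1$.

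\begin{lemma}\label{Lmom}
There are $\kappa,C>0$ such that $\int e^{\kappa\|v\|^2/\es}\mu^\es(\mathrm dv)\le e^{C/\es}$ for all $\es\in(0,1]$.
\end{lemma}
\begin{proof}
Let $\kappa=\lm_1/(4\sup_mb_m^2)$ and $G(v)=e^{\kappa\|v\|^2/\es}$. By It\^o's formula, the drift of $G(u_t)$ equals
$$
\frac\kappa\es\,G\Big(-2\|u\|_1^2+2(h,u)+\es\sum b_m^2+2\kappa\sum b_m^2(u,e_m)^2\Big).
$$
This is at most $\frac\kappa\es G\,(C_0-\lm_1\|u\|^2)\le-G+e^{C/\es}$. Therefore $\e_vG(u_t)\le e^{-t}G(v)+e^{C/\es}$. By stationarity,
$$
\int\min(G,n)\dd\mu^\es\le\int\min\big(e^{-t}G+e^{C/\es},n\big)\dd\mu^\es.
$$
Let $t\to\infty$ and then $n\to\infty$.
\end{proof}

\begin{lemma}\label{Lreg}
The map $\Psi:H\times Z_T\to C([0,T];H)$ is continuous. For $T=1$, the map $Y(v,\zeta)=\Psi(v,\zeta)_1-\zeta_1-L^{-1}h$ sends bounded subsets of $H\times Z_1$ to bounded subsets of $V^{17/8}$.
\end{lemma}
\begin{proof}
All bounds below are uniform for $(v,\zeta)$ in a bounded set. Let $u=w+\zeta$ be as in \eqref{Psi}.

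\step1 Multiplying \eqref{Psi} by $w$ and using Gronwall's lemma, we bound $w$ in $L^\infty(0,T;H)\cap L^2(0,T;V^1)$. For two solutions, the differences $d=w-w'$ and $\xi=\zeta-\zeta'$ satisfy
$$
\tfrac12\tfrac{\mathrm d}{\mathrm dt}\|d\|^2+\|d\|_1^2\le c_0\|u'\|_1\|d\|\|d\|_1+C\big(\|u\|_1+\|u'\|_1\big)\|\xi\|_{3/2}\|d\|.
$$
This gives the continuity of $\Psi$. Next, multiply \eqref{Psi} by $tLw$ and use
$$
\|B(u,u)\|\le C\big(\|w\|^{1/2}\|w\|_1\|w\|_2^{1/2}+\|\zeta\|_{3/2}\|w\|_1+\|\zeta\|_{3/2}^2\big).
$$
Gronwall's lemma then bounds $w$, and hence $u$, in $V^1$ on $[\frac14,1]$.

\step2 The function $y=w-L^{-1}h$ solves $\dot y+Ly=-B(u,u)$. The norm of $e^{-tL}:V^a\to V^{b}$ is $O(t^{-(b-a)/2})$, which is integrable at zero if $b-a<2$. H\"older's inequality with exponents $8,2,\frac83$ gives $\|B(u,u)\|_{-1/4}\le C\|u\|_1^2$. By Duhamel's formula, $y$ and $u$ are therefore bounded in $V^{3/2}$ on $[\frac12,1]$.

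Since $H^{3/2}(D)$ acts on $H^{1/2}(D)$ by multiplication, \eqref{FM} gives $\|B(u,u)\|_{1/4}\le C\|u\|_{3/2}^2$. A second application of Duhamel's formula bounds $y_1=Y(v,\zeta)$ in $V^{17/8}$.
\end{proof}

\subsection{The Foia\c s--Prodi feedback}
Let $N$ be the smallest integer such that
\begin{equation}\label{N}
\lm_N\ge1+2c_0^2\lm_1^{-1}\|h\|^2,
\end{equation}
and let $P_N$ be the orthogonal projection onto the span of $e_1,\dots,e_N$. The construction below is the one used in \cite{Mar,LLSW}. We include the proof because it matters that $N$ does not depend on the energy of the control.

\begin{lemma}\label{Lfp}
For each $R>0$ there is $C_R>0$ with the following property. If $T\ge0$, $v,v'\in H$, $\|v'\|\le R$ and $J_T(\ph)\le R$, then there is a control $\psi$ such that
$$
J_T(\psi)\le C_R\|v-v'\|^2,\qquad\|S^{\ph+\psi}(T)v-S^\ph(T)v'\|^2\le C_Re^{-T}\|v-v'\|^2 .
$$
\end{lemma}
\begin{proof}
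Let $u=S^\ph(\cdot)v'$. Since $\|\ph\|\le C|\ph|_{H_\vartheta}$, the energy inequality gives
$$
\int_0^t\|u\|_1^2\dd s\le C_R'+2\lm_1^{-1}\|h\|^2t .
$$
Let $w$ solve $\dot w+Lw+B(w,w)=h+\ph+\psi$ with $w_0=v$ and the feedback $\psi=-\lm_NP_N(w-u)$. The difference $d=w-u$ satisfies
$$
\tfrac{\mathrm d}{\mathrm dt}\|d\|^2+\|d\|_1^2+2\lm_N\|P_Nd\|^2\le c_0^2\|u\|_1^2\|d\|^2 .
$$
We have $\|d\|_1^2+2\lm_N\|P_Nd\|^2\ge\lm_N\|d\|^2$. So Gronwall's lemma and \eqref{N} yield $\|d_t\|^2\le e^{c_0^2C_R'-t}\|d_0\|^2$. Finally, $|\psi|_{H_\vartheta}\le\lm_N\max_{m\le N}|b_m|^{-1}\|d\|$, which gives the bound on $J_T(\psi)$.
\end{proof}

\subsection{Facts about the deterministic equation}\label{Sdyn}
Let $X=V^{3/2}$. The nonlinearity $B$ is a bounded bilinear map from $X\times X$ to $H$. By Lemma \ref{Lreg}, $\aaa$ is compact in $X$. By parabolic smoothing, the Lyapunov exponents are the same in $X$ as in $H$. We rely on the following known results.

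\begin{itemize}
\item[(D1)] The map $(t,x)\mapsto S(t)x$ is real-analytic from $(0,\infty)\times X$ to $X$ \cite[Section 3.4]{Hen}. For $t>0$, the map $S(t)$ is compact, and hence so are its derivatives $DS(t)$. Both $S(t)$ and $DS(t)$ are injective, by backward uniqueness \cite[Chapter III]{Tem}.

\item[(D2)] Let $\nu$ be a hyperbolic measure. The multiplicative ergodic theorem and the stable and unstable manifold theorems \cite{Ru82,LL} apply to $S(1)$. They give the following for $\nu$-almost every $x$.

There is a splitting $X=E^u(x)\oplus E^c(x)\oplus E^s(x)$ into closed subspaces. The space $E^c(x)$ is spanned by the velocity vector at $x$. The space $E^u(x)$ is finite-dimensional, and $DS(1)$ maps it isomorphically onto $E^u(S(1)x)$.

There are $C^1$ submanifolds $W^u(x)$ and $W^s(x)$ through $x$, tangent at $x$ to $E^u(x)$ and $E^s(x)$. For $y\in W^s(x)$, we have $S(n)y-S(n)x\to0$. Each $y\in W^u(x)$ has a backward orbit asymptotic to that of $x$.
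\end{itemize}

\addcontentsline{toc}{section}{Bibliography}
\begin{thebibliography}{99}
\bibitem{BFZ} R.~Bai, C.~Feng and H.~Zhao. Variational exponential estimates and stationary large deviations for SPDEs. arXiv:2611.05830.
\bibitem{BM} E.~Bierstone and P.~Milman. Semianalytic and subanalytic sets. {\it Publ. Math. IH\'ES} 67 (1988).
\bibitem{BC} Z.~Brze\'zniak and S.~Cerrai. Large deviations principle for the invariant measures of the 2D stochastic Navier--Stokes equations on a torus. {\it J. Funct. Anal.} 273 (2017).
\bibitem{CP} S.~Cerrai and N.~Paskal. Large deviations principle for the invariant measures of the 2D stochastic Navier--Stokes equations with vanishing noise correlation. arXiv:2012.14953.
\bibitem{CR} S.~Cerrai and M.~R\"ockner. Large deviations for invariant measures of stochastic reaction-diffusion systems with multiplicative noise and non-Lipschitz reaction term. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} 41 (2005).
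\bibitem{CDJZ} L.~Chen, Z.~Dong, J.~Jiang and J.~Zhai. On limiting behavior of stationary measures for stochastic evolution systems with small noise intensity. arXiv:1611.07223.
\bibitem{DPZ} G.~Da Prato and J.~Zabczyk. {\it Stochastic Equations in Infinite Dimensions}. Cambridge University Press, 1992.
\bibitem{DZ} A.~Dembo and O.~Zeitouni. {\it Large Deviations Techniques and Applications}, 2nd ed. Springer, 1998.
\bibitem{FFR} A.~Fathi, A.~Figalli and L.~Rifford. On the Hausdorff dimension of the Mather quotient. {\it Comm. Pure Appl. Math.} 62 (2009).
\bibitem{FW} M.~Freidlin and A.~Wentzell. {\it Random Perturbations of Dynamical Systems}, 3rd ed. Springer, 2012.
\bibitem{FM} H.~Fujita and H.~Morimoto. On fractional powers of the Stokes operator. {\it Proc. Japan Acad.} 46 (1970).
\bibitem{GH} Y.~Gao and Y.~Han. Selection principle for weak KAM solutions on $\rr^n$ via large deviation principle for diffusions. arXiv:2611.03292.
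\bibitem{GL} Y.~Gao and J.-G.~Liu. A selection principle for weak KAM solutions via Freidlin--Wentzell large deviation principle of invariant measures. arXiv:2208.11860.
\bibitem{Hen} D.~Henry. {\it Geometric Theory of Semilinear Parabolic Equations}. Lecture Notes in Math. 840, Springer, 1981.
\bibitem{Kat} A.~Katok. Lyapunov exponents, entropy and periodic orbits for diffeomorphisms. {\it Publ. Math. IH\'ES} 51 (1980).
\bibitem{KS} S.~Kuksin and A.~Shirikyan. {\it Mathematics of Two-Dimensional Turbulence}. Cambridge University Press, 2012.
\bibitem{LL} Z.~Lian and K.~Lu. Lyapunov exponents and invariant manifolds for random dynamical systems in a Banach space. {\it Mem. Amer. Math. Soc.} 206 (2010).
\bibitem{LLSW} R.~Liu, K.~Lu, L.~Shi and B.~Wang. Exponential mixing and Freidlin--Wentzell large deviation principle for Markov cocycles. arXiv:2607.06242.
\bibitem{LTZ} Y.~Liu, B.~Tang and R.~Zhang. Large deviation principles for the stationary solutions and invariant measures of a class of SPDE with locally monotone coefficients. arXiv:2604.22461.
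\bibitem{Mar17} D.~Martirosyan. Large deviations for stationary measures of stochastic nonlinear wave equations with smooth white noise. {\it Comm. Pure Appl. Math.} 70 (2017).
\bibitem{Mar} D.~Martirosyan. Large deviations for invariant measures of white-forced 2D Navier--Stokes equation. arXiv:1602.06605; {\it J. Evol. Equ.} 18 (2018).
\bibitem{Mat} J.~Mather. Examples of Aubry sets. {\it Ergodic Theory Dynam. Systems} 24 (2004).
\bibitem{Puh} A.~Puhalskii. Large deviation limits of invariant measures. arXiv:2006.16456.
\bibitem{Ru81} D.~Ruelle. Small random perturbations of dynamical systems and the definition of attractors. {\it Comm. Math. Phys.} 82 (1981).
\bibitem{Ru82} D.~Ruelle. Characteristic exponents and invariant manifolds in Hilbert space. {\it Ann. of Math.} 115 (1982).
\bibitem{SS} H.~Schneider and M.~Schneider. Max-balancing weighted directed graphs and matrix scaling. {\it Math. Oper. Res.} 16 (1991).
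\bibitem{Sow} R.~Sowers. Large deviations for the invariant measure of a reaction-diffusion equation with non-Gaussian perturbations. {\it Probab. Theory Related Fields} 92 (1992).
\bibitem{Tem} R.~Temam. {\it Infinite-Dimensional Dynamical Systems in Mechanics and Physics}, 2nd ed. Springer, 1997.
\end{thebibliography}
\end{document}
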